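\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The sharp form of Masur's criterion in the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

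\begin{abstract}
Let $S$ be a surface of genus $g$ with $p$ punctures, and let $\xi=3g-3+p$. Consider a geodesic ray of the Thurston metric whose limit is minimal and filling. We show that if the ray stays in a thick part of Teichm\"uller space, then the support of its limit carries at most $\max\{1,\lfloor \xi/2\rfloor\}$ ergodic measures. If the ray only returns to a thick part at arbitrarily large times, then its limit has at most $\lceil \xi/2\rceil$ ergodic components. On every surface, all the values allowed by these bounds are realized by stretch paths, with a thickness constant that does not depend on the surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,p}$ be an oriented surface of genus $g$ with $p$ punctures, of complexity $\xi=\xi(S)=3g-3+p\ge1$. For $X,Y$ in the Teichm\"uller space $\T(S)$, the Thurston distance $d_{Th}(X,Y)$ is the logarithm of the least Lipschitz constant of a map $X\to Y$ that respects the markings \cite{Thu86}. The basic geodesics of this asymmetric metric are the \emph{stretch paths}. A stretch path is specified by a maximal geodesic lamination and a transverse measured foliation, the \emph{horocyclic foliation}, whose measure is multiplied by $e^t$ at time $t$. The vertical foliation of a Teichm\"uller geodesic behaves in the same way, and for it Masur proved the following.

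\begin{theorem}[Masur's criterion, \cite{Mas92}]
A Teichm\"uller ray whose vertical foliation is minimal and not uniquely ergodic diverges in the moduli space.
\end{theorem}

Telpukhovskiy \cite{Tel19} showed that the analogous statement for stretch paths is false. On $S_{0,7}$ he found stretch paths that never leave a thick part, although their horocyclic foliation is minimal and filling and carries two ergodic measures. We determine, for every surface, exactly how much non-unique ergodicity is compatible with staying in a thick part, and how much is compatible with returning to one.

A path in $\T(S)$ is \emph{cobounded} if it lies in the $\delta$-thick part $\T_\delta(S)$ for some $\delta>0$. It is \emph{recurrent} if it visits some $\T_\delta(S)$ at arbitrarily large times. Every Thurston geodesic ray converges to a projective measured lamination \cite{Wal14}, which for a stretch path is the class of the horocyclic foliation \cite{Pap91}. We say that a measured lamination has \emph{type $(k,d)$} if its support is minimal and filling, the support carries exactly $d$ ergodic measures up to scale, and exactly $k$ of them occur in the given measure. One always has $1\le k\le d\le \xi$; see \cite{Lev83,EGPS21}.

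Our main results are the following two theorems. In both, $\eps>0$ is a constant that does not depend on $S$, $k$ or $d$.

\begin{theorem}\label{thm:A}
Let $1\le k\le d\le\xi$.
\begin{enumerate}
\item If $d\le\max\{1,\lfloor\xi/2\rfloor\}$, then some stretch path with horocyclic foliation of type $(k,d)$ lies in $\T_\eps(S)$ for all $t\in\RR$.
\item If $d>\max\{1,\lfloor\xi/2\rfloor\}$, then no Thurston geodesic ray with limit of type $(k,d)$ is cobounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $1\le k\le d\le\xi$.
\begin{enumerate}
\item If $k\le\lceil\xi/2\rceil$, then some stretch path with horocyclic foliation of type $(k,d)$ visits $\T_\eps(S)$ at arbitrarily large times.
\item If $k>\lceil\xi/2\rceil$, then every Thurston geodesic ray with limit of type $(k,d)$ diverges in the moduli space.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:A}, the phenomenon found in \cite{Tel19} occurs if and only if $\xi\ge4$. It occurs on all closed surfaces of genus at least three, it does not occur in genus two, and $S_{0,7}$ has the least complexity for which it is possible. By Theorem~\ref{thm:B}(1), the literal analogue of Masur's criterion fails whenever $\xi\ge2$, even for laminations with $\xi$ ergodic measures. Theorem~\ref{thm:B}(2) is the divergence criterion that replaces it.

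The proofs also give a statement about laminations alone.

\begin{corollary}\label{cor:C}
There is a minimal, filling lamination on $S$ with uniformly bounded annular projection distances and exactly $d$ ergodic measures if and only if $1\le d\le\max\{1,\lfloor\xi/2\rfloor\}$.
\end{corollary}

\begin{remark}
With no condition on annular projections, the bound $d\le\xi$ is attained by a construction of Gabai \cite[Theorem 9.1]{Gab09}. Quantitative versions appear in \cite{LLR18,BLMR20}, and the maximum in each stratum is found in \cite{BCH25}. For the Weil--Petersson metric, recurrent rays with non-uniquely ergodic ending laminations were constructed by Brock and Modami \cite{BM15}.
\end{remark}

The two bounds have a simple origin. When the Thurston ray is thick, the Teichm\"uller ray with the same foliation has almost no area deep in its collars. Each ergodic component must then occupy a subsurface of its own that is neither an annulus nor a pair of pants. There is room for $\lceil\xi/2\rceil$ such subsurfaces, a count familiar from \cite{BF06}. If the Thurston ray is always thick, these subsurfaces must also be able to change, which requires a spare pair of pants. Our cobounded examples are built by passing such a pair of pants from one subsurface to the next.

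We use several earlier ideas. Replacing Dehn twists by partial pseudo-Anosov maps in order to keep annular projections bounded is the idea of \cite{Tel19}. Approximating several disjoint laminations one at a time is Gabai's method \cite{Gab09}. The relation between twisting and short curves on Thurston geodesics is due to Dumas, Lenzhen, Rafi and Tao \cite{DLRT20} (see also \cite{LMRT24}); Lemma~\ref{lem:short} and Proposition~\ref{prop:converse} are variants of it, which we prove directly. The counting of ergodic components by means of stable limits of a Teichm\"uller ray is due to McMullen \cite{McM13}.

In Section~\ref{sec:construction} we give a general procedure that produces laminations with a prescribed number of ergodic measures. In Section~\ref{sec:twisting} we carry it out with a universal bound on twisting. The existence statements of Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:thick}, and the upper bounds in Section~\ref{sec:upper}. The Appendix supplies the pseudo-Anosov maps that make $\eps$ independent of the surface.

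\section{Background}

\subsection{Notation}
A constant is \emph{universal} if it depends on nothing, in particular not on $S$. We write $\ell_\eta(X)$ for the length of a curve or measured lamination $\eta$ on $X$, and $\T_\delta(S)$ for the set of $X$ on which all curves have length at least $\delta$. We fix a base point $O\in\T(S)$.

\subsection{Curves, domains and laminations}
Curves are simple, essential and non-peripheral, and are realized as geodesics. A \emph{domain} is a component $Z$ of the complement of a multicurve, possibly empty, with $\xi(Z)\ge1$. The set of curves that border $Z$ is denoted $\partial Z$; these are not counted as curves \emph{in} $Z$.

Let $\ML$ be the space of compactly supported measured laminations, which we identify with measured foliations. We identify its projectivization with the compact set $\ML_1=\{\eta:\ell_\eta(O)=1\}$, on which we fix a metric. We say that $\eta$ \emph{crosses} $\zeta$ if $i(\eta,\zeta)>0$. A measured lamination crosses every curve if and only if its support is minimal and filling; we then call it \emph{filling}. A filling lamination crosses every non-zero measured lamination with a different support. The measures on its support form a simplicial cone, whose extreme rays are the ergodic measures. Laminations that do not cross can be added, and addition is continuous because it corresponds to adding the functions $i(\eta,\cdot)$.

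By Mumford compactness, for each $\delta>0$ there is $C=C(S,\delta)$ such that every $X\in\T_\delta(S)$ has a filling collection of curves of length at most $C$, and
\begin{equation}\label{eq:thick}
i(\eta,\zeta)\le C\,\ell_\eta(X)\,\ell_\zeta(X),\qquad \ell_\eta(X)\le C\sup_\beta\frac{i(\eta,\beta)}{\ell_\beta(X)}
\end{equation}
for all $\eta,\zeta\in\ML$, where $\beta$ ranges over curves.

\subsection{Relative twisting}
We recall some facts from \cite[Section 2.4]{MM00} and \cite[Section 3]{Min96}. For a curve $\alpha$, consider the arcs that join the two boundary circles of the compactified annular cover of $\alpha$, up to homotopy fixing endpoints. The distance between two distinct arcs is one more than their intersection number. For a lamination or a collection of laminations, $\pi_\alpha(\cdot)$ is the set of such arcs that are lifts of leaves. For $X\in\T(S)$, it is the set of geodesics perpendicular to the core. When both projections are non-empty, $d_\alpha(\cdot,\cdot)$ is the diameter of their union. It satisfies the triangle inequality, is equivariant under mapping classes, and depends only on the supports of laminations.

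Let $l$ be a geodesic in the universal cover of $X$ that crosses a lift $A$ of $\alpha$. Its \emph{twisting number} $\tw_X(l)$ is the signed length of its orthogonal projection to $A$, divided by $\ell_\alpha(X)$. It is continuous in $l$ and in $X$, it vanishes on perpendiculars, and
\begin{equation}\label{eq:tw}
\Big|\,d_\alpha(l,l')-|\tw_X(l)-\tw_X(l')|\,\Big|\le2 .
\end{equation}
A multitwist $\prod T_{\alpha_j}^{m_j}$ about disjoint curves shifts the twisting numbers about $\alpha_j$ by $m_j$, up to a universal error. Hence there is a universal $C_1$ with the following property. For every multicurve and every $\eta\in\ML$, some multitwist $T$ about the multicurve satisfies
\begin{equation}\label{eq:multitwist}
d_\alpha(O,T\eta)\le C_1\quad\text{for each component $\alpha$ that crosses $\eta$.}
\end{equation}

Put $\ell=\ell_\alpha(X)$ and $D=|\tw_X(l)|\,\ell$, and suppose $D>0$. Consider a point of $l$ at distance $\rho$ from $A$ whose projection is at distance $u$ from $l\cap A$. Trigonometry gives
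\begin{equation}\label{eq:trig}
\tanh\rho=\frac{\sinh u}{\sinh(D/2)} .
\end{equation}
On the boundary of the standard embedded collar of $\alpha$ we have $\tanh\rho=1/\cosh(\ell/2)$, so there $\sinh u\ge\sinh((D-\ell)/2)$. Thus the strand in which $l$ traverses the collar has projection of length at least $(|\tw_X(l)|-1)\,\ell$. The next two lemmas rest on this estimate.

\begin{lemma}\label{lem:length}
If $\eta\in\ML$ crosses $\alpha$, then $\ell_\eta(X)\ge i(\alpha,\eta)\,\ell_\alpha(X)\,(d_\alpha(X,\eta)-4)$. In particular, for a curve $\beta$ we have $d_\alpha(X,\beta)\le4$ for all but finitely many $\alpha$ that cross $\beta$.
\end{lemma}

\begin{proof}
By \eqref{eq:tw}, every leaf crossing $\alpha$ has $|\tw_X|\ge d_\alpha(X,\eta)-3$. Integrate the lengths of the strands in the collar. For the second statement, note that $d_\alpha(X,\beta)\ge5$ forces $\ell_\alpha(X)\le\ell_\beta(X)$.
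\end{proof}

A filling lamination $\lambda$ has \emph{bounded twisting}, or uniformly bounded annular projection distances, if $\sup_\alpha d_\alpha(X,\lambda)<\infty$. Applying Lemma~\ref{lem:length} to a finite filling collection of curves shows that this does not depend on $X$.

\begin{lemma}\label{lem:untwist}
Let $W$ be a domain, and let $\Gamma$ be a finite collection of curves with $\diam\pi_\alpha(\Gamma)\le B$ for all $\alpha$. There is a product $\psi$ of Dehn twists about curves in $W$ such that $d_\alpha(O,\psi\Gamma)\le2B+4$ for every curve $\alpha$ in $W$ that crosses $\psi\Gamma$.
\end{lemma}

\begin{proof}
Choose $\psi$ to minimize the total length of $\psi\Gamma$ on $O$. Suppose that the bound fails for $\alpha$. By \eqref{eq:tw}, all twisting numbers of $\psi\Gamma$ about $\alpha$ exceed $B+2$ in absolute value and differ from each other by at most $B+2$. So they have the same sign, and every strand crossing the collar goes around it at least once. Replace each strand by the geodesic arc with the same endpoints that goes around once less. This gives shorter representatives of $T_\alpha^{\pm1}\psi\Gamma$, a contradiction.
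\end{proof}

\begin{lemma}\label{lem:limits}
Suppose that $\eta_i\to\eta$ in $\ML$.
\begin{enumerate}
\item If $\eta$ crosses $\alpha$, then for large $i$ so does $\eta_i$, and $d_\alpha(\eta_i,\eta)\le4$.
\item If $\alpha$ is a leaf of $\eta$ but of no $\eta_i$, then $\eta_i$ crosses $\alpha$ for large $i$, and $d_\alpha(O,\eta_i)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every lifted leaf of $\eta$ is a limit of lifted leaves $l_i$ of $\eta_i$. The projection of a lamination has diameter at most $1$, so (1) follows from \eqref{eq:tw}. For (2), let $l_i$ converge to a lift $A$ of $\alpha$. The length of the projection of $l_i$ to $A$ tends to infinity. A leaf of a measured lamination cannot spiral onto $\alpha$. If $l_i$ is disjoint from $A$ and its projection is longer than $\ell_\alpha(O)$, then it crosses its own translate, which is also impossible. So $l_i$ eventually crosses $A$, and $|\tw_O(l_i)|\to\infty$.
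\end{proof}

\subsection{The Thurston metric}
Thurston \cite{Thu86} proved that $e^{d_{Th}(X,Y)}$ is the maximum of $\ell_\eta(Y)/\ell_\eta(X)$ over $\eta\in\ML_1$, and that it is the Lipschitz constant of some map $X\to Y$ respecting the markings. If $\eta$ attains the maximum, this map sends the leaves of $\eta$ to geodesics and multiplies their arc length by $e^{d_{Th}(X,Y)}$.

Let $(X_t)_{t\ge0}$ be a geodesic ray, so that $d_{Th}(X_s,X_t)=t-s$ for $s\le t$. Then $e^{-t}\ell_\eta(X_t)$ is non-increasing. By Walsh \cite[Corollary 1.1 and Proposition 3.2]{Wal14}, the ray converges to the class of a non-zero $\lambda\in\ML$, which can be scaled so that
\begin{equation}\label{eq:limit}
e^{-t}\ell_\eta(X_t)\searrow i(\lambda,\eta)\qquad\text{for all }\eta\in\ML .
\end{equation}
We call $\lambda$ the \emph{limit} of the ray.

Let $\nu$ be a filling lamination, and fix a maximal geodesic lamination $\widehat\nu$ containing its support. On $X\in\T(S)$, foliate the spikes of the ideal triangles of $X\setminus\widehat\nu$ by horocyclic arcs. This extends to the horocyclic foliation, whose transverse measure is arc length along $\widehat\nu$. After discarding the leaves parallel to the cusps, we regard it as an element of $\ML$.

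\begin{theorem}[{\cite[Section 9]{Thu86}, \cite[Lemma 1.8]{The07}, \cite[Theorem 5.1]{Pap91}}]\label{thm:stretch}
The horocyclic foliation defines a homeomorphism from $\T(S)$ onto $\{\eta\in\ML: i(\eta,\nu)>0\}$. Denote its inverse by $X_\nu$. The stretch path $t\mapsto X_\nu(e^t\eta)$ is a geodesic, and it converges to the class of $\eta$ as $t\to+\infty$.
\end{theorem}

\section{Construction of the laminations}\label{sec:construction}

\subsection{Tame laminations}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:pA}
There is a universal $C_0\ge2$ with the following property. Every surface of positive complexity has a pseudo-Anosov map, with attracting and repelling laminations $L^+$ and $L^-$, and a finite filling collection of curves $\Gamma$, such that $\diam\pi_\alpha(\Gamma\cup L^+\cup L^-)\le C_0$ for every curve $\alpha$.
\end{lemma}

Apply the lemma to a domain $Z\subset S$, regarding its boundary as punctures. We call any lamination $L=L^+$ obtained in this way a \emph{tame lamination on $Z$}, and we call $\Gamma_L=\Gamma\cup\partial Z$ its \emph{companion}. Mapping classes preserve tameness. The lamination $L$ is uniquely ergodic and fills $Z$. So a measured lamination that does not cross $L$ is the sum of a multiple of $L$ and a lamination disjoint from $Z$. The same holds for $L^-$.

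A curve $\alpha$ that crosses $L$ either lies in $Z$ or crosses $\partial Z$, and so it crosses $\Gamma_L$. In the first case annular distances may be computed in $Z$. In the second case $\pi_\alpha(\Gamma_L\cup L)$ has diameter at most $2$. Therefore
\begin{equation}\label{eq:tame}
\diam\pi_\alpha(\Gamma_L\cup L)\le C_0\quad\text{for all $\alpha$},
\end{equation}
and by Lemma~\ref{lem:length},
\begin{equation}\label{eq:eventual}
d_\alpha(O,L)\le C_0+4\quad\text{for all but finitely many $\alpha$ that cross $L$.}
\end{equation}
The exceptional set in \eqref{eq:eventual} depends on $L$, but the bound does not. This is what will keep errors from accumulating.

\subsection{Systems and moves}
Fix $d\ge2$. A \emph{block} is a curve or a tame lamination, viewed as a point of $\ML_1$. A \emph{system} is a $d$-tuple of distinct, pairwise disjoint blocks. It is a point of the compact space
\[
\calX=\{(\eta^1,\dots,\eta^d)\in(\ML_1)^d: i(\eta^a,\eta^b)=0\text{ for all }a,b\}.
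\]
A curve crosses a system if it crosses one of its blocks. Two blocks are \emph{nested} if one is tame on a domain $Z$, and the other is either a curve in $Z$ or tame on a domain strictly contained in $Z$. Two systems differ by a \emph{move} if they differ in exactly one entry, and the two blocks in that entry are nested. The reverse of a move is a move.

\begin{lemma}\label{lem:move}
Let $\bM'$ be obtained from $\bM$ by a move that replaces $L$ with $L'$, and let $U$ be a neighborhood of $\bM$ in $\calX$. There is a mapping class $h$ such that $h\bM'\in U$ and:
\begin{enumerate}
\item $h$ fixes the blocks of $\bM$ and every curve that does not cross $L$;
\item if $L$ is tame on $Z$, then $d_\alpha(O,hL')\le C_1$ for every $\alpha\in\partial Z$ that crosses $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is a curve, then $L'$ crosses it, and a high power of the Dehn twist about $L$ works.

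Suppose that $L$ is tame on $Z$. Extend a power of its pseudo-Anosov map by the identity outside $Z$. We get a mapping class $f$ with dilatation $\theta>1$ on $Z$ and repelling lamination $L^-$. The minimal lamination $L'$ meets $Z$ and differs from $L$ and $L^-$, so it crosses both. By \eqref{eq:multitwist}, for each $r\ge1$ there is a multitwist $T_r$ about $\partial Z$ such that $h_r=T_rf^r$ satisfies (2). It also satisfies (1). It remains to show that $h_rL'\to L$ projectively.

With the transverse measures held fixed, we have
\[
i(h_rL',L^-)=\theta^r\,i(L',L^-),\qquad i(h_rL',L)=\theta^{-r}\,i(L',L),\qquad i(h_rL',\beta)=i(L',\beta)
\]
for every curve $\beta$ disjoint from $Z$. By the first equality, the length of $h_rL'$ tends to infinity. By the other two, a projective limit point $\eta$ crosses neither $L$ nor any such $\beta$. Hence $\eta$ is a combination of $L$ and the curves of $\partial Z$. No $\alpha\in\partial Z$ is a leaf of $h_rL'$, since $h_rL'$ is minimal and crosses $L$. If $\alpha$ were a leaf of $\eta$, then Lemma~\ref{lem:limits}(2) would contradict (2). So $\eta=L$.
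\end{proof}

\subsection{The limit of a loop}\label{sec:loop}
A \emph{loop} is a periodic sequence of systems $(\bL_n)_{n\ge0}$ such that consecutive terms differ by a move and every curve crosses some $\bL_n$.

Given a loop, we construct mapping classes $\Phi_n$, systems $\bM_n=\Phi_n\bL_n=(M_n^1,\dots,M_n^d)$, and compact neighborhoods $U_n$ of $\bM_n$ in $\calX$. Start with $\Phi_0=\mathrm{id}$ and a compact neighborhood $U_0$ of $\bL_0$. For $n\ge1$, apply Lemma~\ref{lem:move} to the move from $\bM_{n-1}$ to $\Phi_{n-1}\bL_n$ and to the interior of $U_{n-1}$. Call the resulting mapping class $h_n$, and set $\Phi_n=h_n\Phi_{n-1}$. Then choose $U_n\subset U_{n-1}$ of diameter at most $2^{-n}$. The sets $U_n$ intersect in a single point
\[
(\lambda^1,\dots,\lambda^d)=\lim_{n\to\infty}\bM_n ,
\]
and we put $\lambda=\lambda^1+\dots+\lambda^d$.

The set $U_n$ is chosen after $\bM_n$, and it can be as small as we wish. We use this freedom to impose conditions. The blocks of $\bL_0$ are linearly independent as functions on curves, and linear independence is an open condition. So we may require:
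\begin{enumerate}
\item[(U1)] The entries of each point of $U_0$ are linearly independent.
\end{enumerate}
Enumerate the curves of $S$. Let $E_n$ be a finite set of curves that contains the first $n$ of them and all the exceptions to \eqref{eq:eventual} for the tame blocks of $\bM_n$. By Lemma~\ref{lem:limits}(1), we may require:
\begin{enumerate}
\item[(U2)] If $\alpha\in E_n$ crosses $M_n^j$ and $(\eta^1,\dots,\eta^d)\in U_n$, then $\alpha$ crosses $\eta^j$ and $d_\alpha(M_n^j,\eta^j)\le4$.
\end{enumerate}

\begin{proposition}\label{prop:filling}
For every curve $\alpha$ there is $n$ such that $\alpha\in E_n$ and $\alpha$ crosses $\bM_n$. The lamination $\lambda$ is filling, and $\lambda^1,\dots,\lambda^d$ are linearly independent measures on its support.
\end{proposition}

\begin{proof}
Suppose that $\alpha$ crosses no $\bM_n$ with $n\ge a$. Then $h_n$ fixes $\alpha$ for $n>a$, so the curve $\Phi_n^{-1}\alpha$ is the same for all $n\ge a$. This curve crosses no system of the loop, a contradiction. So $\alpha$ crosses infinitely many $\bM_n$, which proves the first statement. By (U2), $\lambda$ crosses every curve. Its support is therefore minimal and equals the support of each $\lambda^j$. Independence follows from (U1).
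\end{proof}

\subsection{The ergodic measures}
Let $\calK\subset\ML_1$ be a compact set, fixed before the construction begins. Write $\Delta(\bM)\subset\ML_1$ for the set of convex combinations of the blocks of $\bM$. We call $\bM$ \emph{$\calK$-complete} if every $\zeta\in\calK$ that crosses no block of $\bM$ lies in $\Delta(\bM)$. By compactness of $\calK$ and continuity of the intersection number, we may require:
\begin{enumerate}
\item[(U3)] If $\bM_n$ is $\calK$-complete, then every $\zeta\in\calK$ that crosses no entry of some point of $U_n$ is within $2^{-n}$ of $\Delta(\bM_n)$.
\end{enumerate}

\begin{proposition}\label{prop:count}
Suppose that infinitely many $\bM_n$ are $\calK$-complete, and that $\calK$ contains every unit length measure on the support of $\lambda$. Then $\lambda^1+\dots+\lambda^k$ has type $(k,d)$ for $1\le k\le d$.
\end{proposition}

\begin{proof}
A unit length measure $\zeta$ on the support of $\lambda$ crosses no $\lambda^j$. By (U3), it is a limit of points of $\Delta(\bM_n)$ along a subsequence. Hence it is a convex combination of $\lambda^1,\dots,\lambda^d$. These measures are linearly independent, so they span precisely the extreme rays of the cone of measures.
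\end{proof}

Both of the loops that we need start from the following decomposition.

\begin{lemma}\label{lem:cut}
For $1\le j\le\lceil\xi/2\rceil$, there are $j-1$ disjoint separating curves that cut $S$ into $j$ domains.
\end{lemma}

\begin{proof}
This is clear if $\xi\le2$ or $S=S_{2,0}$. Otherwise $g+p\ge3$. Cut off $g$ one-holed tori, and cut the remaining sphere with $g+p$ holes into $\lfloor(g+p-2)/2\rfloor$ four-holed spheres and at most one pair of pants. Glue this pair of pants, if there is one, to a neighbor. We obtain $g+\lfloor(g+p-2)/2\rfloor=\lceil\xi/2\rceil$ domains. For smaller $j$, erase some of the curves.
\end{proof}

\section{Relative twisting bounds}\label{sec:twisting}

Throughout this section $2\le d\le\xi/2$. We first build a loop in which no block is a curve.

\begin{lemma}\label{lem:tameloop}
There are a universal constant $C_2$ and a loop $(\bL_n)$, all of whose blocks are tame, with the following properties.
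\begin{enumerate}
\item[(a)] The domains of the blocks of $\bL_n$, together with at most one pair of pants, are the components of the complement of a multicurve $\sigma_n$.
\item[(b)] A curve that crosses $\bL_n$ but not $\bL_{n-1}$ borders the domain of the block of $\bL_{n-1}$ that is replaced.
\item[(c)] If $\alpha$ crosses $\bL_0$, then $d_\alpha(O,\bL_0)\le C_2$.
\item[(d)] If $\alpha$ crosses both $\bL_{n-1}$ and $\bL_n$, then $d_\alpha(\bL_{n-1},\bL_n)\le C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}, there is a multicurve $\sigma_0$ of $d-1$ separating curves that cuts $S$ into $d$ domains. Choose a tame lamination on each. This gives $\bL_0$. Let $\Gamma_0$ be the union of the companions. A curve $\alpha$ that crosses $\bL_0$ lies in one domain or crosses $\sigma_0$, so $\diam\pi_\alpha(\Gamma_0\cup\bL_0)\le C_0$. Apply Lemma~\ref{lem:untwist} to $\Gamma_0$ with $W=S$, and replace $\sigma_0$ and $\bL_0$ by their images. Now (c) holds with the constant $3C_0+4$.

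The complexities of the $d$ domains add up to $\xi-d+1\ge d+1$. So one of them, $W_0$, has complexity at least $2$. Fix $\gamma\in\sigma_0$. The dual graph of $\sigma_0$ is a tree, so there is a path of distinct domains $W_0,W_1,\dots,W_m$ in which $W_{i-1}$ and $W_i$ share a curve $\gamma_i$, and $\gamma_m=\gamma$. We move a pair of pants along this path.

Put $V_0=W_0$. Suppose that the current system has a block on a domain $V_{i-1}$ of complexity at least $2$ that borders $\gamma_i$, and that $W_i,\dots,W_m$ are unchanged. Choose a pair of pants $Q\subset V_{i-1}$ that borders $\gamma_i$ and whose complement in $V_{i-1}$ is a domain $V'$. If $V_{i-1}$ has another boundary component or a puncture, let $Q$ be cut off by one curve surrounding it and $\gamma_i$. Otherwise $V_{i-1}$ has genus at least $2$, and we let $Q$ be bounded by $\gamma_i$ and two non-separating curves. Now make two moves. First replace the block on $V_{i-1}$ by a tame lamination on $V'$. Then replace the block on $W_i$ by a tame lamination on $V_i=W_i\cup\gamma_i\cup Q$. The domain $V_i$ has complexity at least $2$, and it borders $\gamma_{i+1}$ if $i<m$, so the process continues. At the end $\gamma$ lies in $V_m$ and crosses its block.

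Return to $\bL_0$ by reversing these moves. Do this for each $\gamma\in\sigma_0$ in turn, and repeat periodically. Every curve outside $\sigma_0$ crosses $\bL_0$, so we obtain a loop, and (a) holds by construction. The curves that do not cross $\bL_n$ are those of $\sigma_n$. A curve leaves the multicurve only when the pair of pants is glued to a domain along it, which gives (b).

To obtain (d), we adjust each new block at the moment it is chosen. Suppose that a move replaces $L$ by $L'$, and let $W$ be the larger of their domains. Apply Lemma~\ref{lem:untwist} in $W$ to $\Gamma_L$ and to $\Gamma_{L'}$, obtaining $\psi$ and $\psi'$. Replace $L'$ and its domain by their images under $\psi^{-1}\psi'$. This at most changes $Q$ to another admissible pair of pants. By \eqref{eq:tame}, every curve $\alpha$ in $W$ that crosses both $L$ and the adjusted $L'$ satisfies
\[
d_\alpha(L,L')\le 2(2C_0+4)+2C_0 ,
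\]
and such a curve crosses no other block. Any other curve that crosses both systems crosses $\partial W$ or an unchanged block. Neither system crosses these, so the distance is then at most $2$. The same bounds hold for the reversed moves, and $C_2=6C_0+8$ works.
\end{proof}

\begin{proposition}\label{prop:bounded}
There is a universal $K\ge2$ with the following property. Apply the construction of Section~\ref{sec:loop} to the loop of Lemma~\ref{lem:tameloop}, with any choices that satisfy \textup{(U1)} and \textup{(U2)}. Then $d_\alpha(O,\lambda)\le K$ for every curve $\alpha$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:filling}, there is a least $n$ such that $\alpha\in E_n$ and $\alpha$ crosses $\bM_n$. By (U2),
\[
d_\alpha(O,\lambda)\le d_\alpha(O,\bM_n)+4 .
\]
We bound $d_\alpha(O,\bM_n)$ in three cases.

\textbf{Case: $n=0$.} The bound $C_2$ is given by (c).

\textbf{Case: $n\ge1$ and $\alpha$ does not cross $\bM_{n-1}$.} Then $h_n$ fixes $\alpha$, so $\alpha$ crosses $h_n^{-1}\bM_n=\Phi_{n-1}\bL_n$. By (b), it borders the domain of the replaced block of $\bM_{n-1}$. The new block is the only block of $\bM_n$ that it crosses. Lemma~\ref{lem:move}(2) gives $d_\alpha(O,\bM_n)\le C_1$.

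\textbf{Case: $n\ge1$ and $\alpha$ crosses $\bM_{n-1}$.} By minimality of $n$ we have $\alpha\notin E_{n-1}$, so $d_\alpha(O,\bM_{n-1})\le C_0+4$. Since $h_n$ fixes $\bM_{n-1}$, we have $\bM_{n-1}=\Phi_n\bL_{n-1}$. By (d),
\[
d_\alpha(\bM_{n-1},\bM_n)=d_{\Phi_n^{-1}\alpha}(\bL_{n-1},\bL_n)\le C_2 .
\]

Thus we may take $K=\max\{C_1,\,C_0+C_2+4\}+4$.
\end{proof}

\begin{corollary}\label{cor:pair}
For $1\le k\le d$, there are a lamination $\eta$ of type $(k,d)$ and a filling lamination $\nu$ that crosses $\eta$, such that $d_\alpha(O,\eta)\le K$ and $d_\alpha(O,\nu)\le K$ for all $\alpha$.
\end{corollary}

\begin{proof}
Let $\calK$ be the closure of the set of filling $\zeta\in\ML_1$ with $\sup_\alpha d_\alpha(O,\zeta)\le K$. By Lemma~\ref{lem:limits}(2), no element of $\calK$ has a closed leaf. By (a), a measured lamination that crosses no block of $\bM_n$ is a combination of these blocks and the curves of $\Phi_n\sigma_n$. So every $\bM_n$ is $\calK$-complete. Run the construction with (U1), (U2) and (U3). By Proposition~\ref{prop:bounded}, all unit length measures on the support of $\lambda$ lie in $\calK$. By Proposition~\ref{prop:count}, $\eta=\lambda^1+\dots+\lambda^k$ has type $(k,d)$.

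The first block of $\bL_0$ is not filling, so it crosses $\eta$. Run the construction again, with $U_0$ so small that the first entry of each of its points crosses $\eta$. Let $\nu$ be the first entry of the new limit.
\end{proof}

\section{Geodesics in the thick part}\label{sec:thick}

The next lemma is an explicit form, for stretch paths, of one half of \cite[Theorem 1.2]{DLRT20}. We will also need it for horocyclic foliations that are not filling.

\begin{lemma}\label{lem:short}
Let $\nu$ be filling, and let $\eta\in\ML$ cross $\nu$ and have no closed leaves. Suppose that a curve $\alpha$ has length $\ell\le1/2$ on $X_\nu(\eta)$. Then
\[
0<i(\alpha,\eta)\le\ell\qquad\text{and}\qquad d_\alpha(\nu,\eta)\ge1/\ell .
\]
\end{lemma}

\begin{proof}
Lift the horocyclic foliation to $\HH^2$. Let $Y$ be its dual $\RR$-tree and $P\colon\HH^2\to Y$ the equivariant projection. The transverse measure of an arc is at most its length. Equality holds along the leaves of $\nu$, which are transverse to the foliation. Hence $P$ is $1$-Lipschitz, and it is isometric on each lifted leaf of $\nu$.

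Let $a$ be a deck transformation representing $\alpha$, with axis $A\subset\HH^2$. Its translation length on $Y$ is $\tau=i(\alpha,\eta)\le\ell$. Let $Y_a$ be its axis in $Y$ if $\tau>0$, and its fixed subtree if $\tau=0$. Then $d(x,ax)=\tau+2d(x,Y_a)$ for all $x\in Y$.

Choose a lifted leaf $l$ of $\nu$ that crosses $A$, parametrized by arc length with $l(0)\in A$. The points $l(\pm1)$ are moved by $a$ a distance at most $\ell\cosh1<1$. So their images in $Y$, which are at distance $2$ from each other, are within $1/2$ of the subtree $Y_a$. It follows that $Y_a$ contains the unit segment $J=P(l([-\frac12,\frac12]))$.

All but countably many points of $J$ correspond to non-singular leaves. If $\tau=0$, these leaves are $a$-invariant, and $\alpha$ is a closed leaf of $\eta$, contrary to the hypothesis. So $\tau>0$, and there is a non-singular leaf $b$ such that at least $\lfloor1/\tau\rfloor$ of the leaves $a^jb$ lie over $J$. Each of these separates the ends of $A$ and crosses $l$ exactly once. They straighten to leaves of $\eta$. None of them shares an endpoint with $l$, since otherwise the support of $\eta$ would contain that of $\nu$, and $\eta$ would not cross $\nu$. So in the annular cover a leaf of $\eta$ and a leaf of $\nu$ intersect at least $\lfloor1/\tau\rfloor$ times. Hence $d_\alpha(\nu,\eta)\ge\lfloor1/\tau\rfloor+1\ge1/\ell$.
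\end{proof}

We now set
\[
\eps=\min\Big\{\frac1{2K},\ \frac1{2C_0+9}\Big\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
If $d=1$, let $\eta=L^+$ and $\nu=L^-$ be given by Lemma~\ref{lem:pA} for $S$. If $d\ge2$, take $\eta$ and $\nu$ from Corollary~\ref{cor:pair}. In both cases $\eta$ has type $(k,d)$, and $d_\alpha(\nu,\eta)\le1/\eps$ for every $\alpha$. This bound is unchanged when $\eta$ is rescaled. By Lemma~\ref{lem:short}, $X_\nu(e^t\eta)\in\T_\eps(S)$ for all $t\in\RR$.
\end{proof}

For recurrent paths we allow curves as blocks.

\begin{lemma}\label{lem:secondloop}
Let $2\le d\le\xi$ and $1\le k\le\min\{d,\lceil\xi/2\rceil\}$. There is a loop that contains an $\ML_1$-complete system and a system whose first $k$ blocks are tame.
\end{lemma}

\begin{proof}
Cut $S$ into $k$ domains by Lemma~\ref{lem:cut}, and extend the cutting curves to a pants decomposition $\mathcal P$. Let $\bL_0=(c_1,\dots,c_d)$ consist of distinct curves of $\mathcal P$, where $c_j$ lies in the $j$-th domain for $j\le k$. Call two curves of $\mathcal P$ adjacent if they border a common pair of pants. This makes $\mathcal P$ a connected graph. For a non-empty connected subset $B\subset\mathcal P$, let $Z(B)$ be the component of the complement of $\mathcal P\setminus B$ that contains $B$. It is a domain, and all other components are pairs of pants.

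Consider a system of curves of $\mathcal P$. If $c$ is a block and an adjacent curve $c'$ is not, we can slide $c$ to $c'$ in two moves, by way of a tame lamination on $Z(\{c,c'\})$. In a connected graph, any two sets of $d$ vertices are related by such slides. Indeed, shifting the occupied vertices along a path from an occupied vertex outside the target to an unoccupied vertex of the target increases the overlap with the target. So every $d$-element subset of $\mathcal P$, in some order, can be reached from $\bL_0$.

We make the following excursions from $\bL_0$, retrace each of them, and repeat periodically.
\begin{itemize}
\item For $j=1,\dots,k$ in turn, replace $c_j$ by a tame lamination on $Z(\{c_j\})$. These $k$ domains are disjoint, so we reach a system whose first $k$ blocks are tame.
\item Choose a connected $B\subset\mathcal P$ with $\xi-d+1$ elements, and $c\in B$. Slide to $(\mathcal P\setminus B)\cup\{c\}$, and replace $c$ by a tame lamination on $Z(B)$. The resulting system is $\ML_1$-complete.
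\item For each $c\in\mathcal P$, slide to a system containing $c$, and replace $c$ by a tame lamination on $Z(\{c\})$.
\end{itemize}
Every curve belongs to $\mathcal P$ or crosses a curve of $\mathcal P$. So it crosses a system in an excursion of the last kind, and we have a loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
The case $d=1$ is contained in Theorem~\ref{thm:A}(1), so let $d\ge2$. Fix a tame lamination $\nu$ on $S$. We apply the construction of Section~\ref{sec:construction} to the loop of Lemma~\ref{lem:secondloop}, with $\calK=\ML_1$ and with one further condition.

Let $n$ be one of the infinitely many indices for which the first $k$ blocks of $\bM_n$ are tame, and put $\eta_n=M_n^1+\dots+M_n^k$. This lamination has no closed leaves. It is not filling, because $d\ge2$, and so it crosses $\nu$. Suppose that a curve $\alpha$ has length at most $\eps$ on $X_\nu(e^t\eta_n)$. By Lemma~\ref{lem:short},
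\[
0<i(\alpha,\eta_n)\le e^{-t}\qquad\text{and}\qquad d_\alpha(\nu,\eta_n)\ge2C_0+9 .
\]
By \eqref{eq:eventual}, the second inequality confines $\alpha$ to a finite set that does not depend on $t$. The first inequality then fails for large $t$. So there is $t_n\ge n$ such that $X_\nu(e^{t_n}\eta_n)$ lies in the interior of $\T_\eps(S)$. Since $X_\nu$ is continuous on an open subset of $\ML$, we may require:
\begin{enumerate}
\item[(U4)] For all $(\eta^1,\dots,\eta^d)\in U_n$, the sum $\eta^1+\dots+\eta^k$ crosses $\nu$, and $X_\nu(e^{t_n}(\eta^1+\dots+\eta^k))\in\T_\eps(S)$.
\end{enumerate}

Mapping classes preserve $\ML_1$-completeness, so $\eta=\lambda^1+\dots+\lambda^k$ has type $(k,d)$ by Proposition~\ref{prop:count}. By (U4), the stretch path $X_\nu(e^t\eta)$ lies in $\T_\eps(S)$ at all the times $t_n$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $(X_t)_{t\ge0}$ is an arbitrary Thurston geodesic ray whose limit $\lambda$ has type $(k,d)$, scaled as in \eqref{eq:limit}.

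\subsection{Recurrent rays}
Choose a unit area quadratic differential $q$, on a Riemann surface $R_0$, whose vertical foliation is $\lambda$. Let $\mu$ be its horizontal foliation. Let $(R_t,q_t)$ be the Teichm\"uller ray along which the vertical and horizontal foliations are $e^t\lambda$ and $e^{-t}\mu$. We regard all the $q_t$ as flat structures on one surface. They have the same area form, and horizontal lengths grow as $e^t$.

\begin{proposition}\label{prop:stable}
Suppose that $t_n\to\infty$, that $X_{t_n}\in\T_\delta(S)$ for some $\delta>0$, and that $R_{t_n}$ converges in the Deligne--Mumford compactification to a surface with $N\ge0$ nodes. Then the complement of the nodes has at least $k$ components of positive complexity. Consequently
\[
k-1\le N\le\xi-k .
\]
\end{proposition}

\begin{proof}
Let $R_\infty$ be the complement of the nodes and punctures in the limit. Each compact subset of $R_\infty$ embeds in $R_{t_n}$ for large $n$, by maps under which the hyperbolic metrics converge smoothly. We use these maps as identifications. After passing to a subsequence, $q_{t_n}$ converges locally uniformly to a holomorphic quadratic differential $q_\infty$ on $R_\infty$ of area at most one.

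\textbf{Step 1: a filling collection has bounded flat length.} Let $\beta$ be a curve with $\ell_\beta(X_{t_n})\le C$, where $C=C(S,\delta)$ is as in \eqref{eq:thick}. By \eqref{eq:limit} and \eqref{eq:thick},
\[
i(\beta,e^{t_n}\lambda)\le C,\qquad i(\beta,e^{-t_n}\mu)\le C^2e^{-t_n}\ell_\mu(X_{t_n})\le C^2\ell_\mu(X_0).
\]
The $q_{t_n}$-length of the homotopy class of $\beta$ is at most the sum of these two numbers. Such curves $\beta$ fill $S$. So every curve is crossed by a curve whose $q_{t_n}$-length is bounded independently of $n$.

\textbf{Step 2: the area of $q_\infty$ is one.} The standard collar in $R_{t_n}$ of a curve that is being pinched is conformally $\{w=x+iy\in\mathbb C/\mathbb Z:0<y<H_n\}$, where $H_n\to\infty$. On it, write $q_{t_n}=\phi(w)\,dw^2$ with $\phi(w)=\sum_j a_je^{2\pi ijw}$. For every $y$,
\[
|a_j|\,e^{-2\pi jy}\le\int_0^1|\phi(x+iy)|\,dx .
\]
Integrate this over $0<y<\frac12$ if $j>0$, and over $H_n-\frac12<y<H_n$ if $j<0$. Since the total area is one, summing over $j$ gives a universal $c$ such that
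\begin{equation}\label{eq:fourier}
|\phi(w)-a_0|\le c\,e^{-2\pi\min\{y,\,H_n-y\}}\qquad\text{for }1\le y\le H_n-1 .
\end{equation}
So every arc that traverses the collar has flat length at least $(H_n-2)|a_0|^{1/2}-c^{1/2}$. By Step 1, $|a_0|H_n^2$ is bounded, and hence $|a_0|H_n\to0$. By \eqref{eq:fourier}, for $b\ge1$ the region $\{b\le y\le H_n-b\}$ has area at most $|a_0|H_n+c\,e^{-2\pi b}$.

In a standard cusp neighborhood, integrability forces $a_j=0$ for $j\le0$, and the same estimate shows that $\{y\ge b\}$ has area at most $c\,e^{-2\pi b}$. Outside all these regions the hyperbolic injectivity radius is bounded below independently of $n$, so what remains lies in a compact subset of $R_\infty$ that depends only on $b$. Letting $n\to\infty$ and then $b\to\infty$ shows that $q_\infty$ has area one.

\textbf{Step 3: each component sees one ergodic measure.} This is the counting principle of \cite{McM13}; we include the argument. The $k$ ergodic components of $\lambda$ are mutually singular. So there are disjoint Borel sets $\Omega_1,\dots,\Omega_k$, each a union of vertical leaves, whose areas are positive and add up to one.

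For $\kappa,\rho>0$, let $G(\kappa,\rho)$ be the set of points $z$ with the following property: $z$ lies in some $\Omega_j$, and this $\Omega_j$ occupies a proportion at least $1-\kappa$ of every horizontal segment through $z$ of $q$-length at most $\rho$. By the Lebesgue density theorem and Fubini's theorem, the area of $G(\kappa,\rho)$ tends to one as $\rho\to0$.

Let $V$ be a component of $R_\infty$ on which $q_\infty\not\equiv0$, and let $V^\circ$ be the complement of the zeros in $V$. Let $Q\subset V^\circ$ be a small closed Euclidean square with horizontal and vertical sides. It is a limit of $q_{t_n}$-squares $Q_n$ of the same size. The area of $Q_n$ is constant, while its width with respect to $q$ tends to zero. Given $\kappa$, choose $\rho$ so small that the complement of $G(\kappa,\rho)$ has less area than $Q$. For large $n$, the square $Q_n$ meets $G(\kappa,\rho)$ and has $q$-width less than $\rho$. Since each $\Omega_j$ is a union of vertical leaves, one of them occupies a proportion at least $1-\kappa$ of $Q_n$.

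For overlapping squares the index $j$ is eventually the same, and $V^\circ$ is connected. After passing to a subsequence, there is therefore an index $j(V)$ such that, for each compact subset of $V^\circ$, the area of its part outside $\Omega_{j(V)}$ tends to zero. By Step 2, the area of $\Omega_j$ equals the total $q_\infty$-area of the components $V$ with $j(V)=j$. So $q_\infty$ is non-zero on at least $k$ components. They have positive complexity, because a three-times punctured sphere has no non-zero integrable holomorphic quadratic differential.

Finally, the noded surface is connected, so $N\ge k-1$. The complexities of the components of $R_\infty$ add up to $\xi-N$, so $N\le\xi-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
A ray that does not diverge in the moduli space is recurrent. By compactness, Proposition~\ref{prop:stable} applies to some sequence of times. It gives $2k-1\le\xi$, that is, $k\le\lceil\xi/2\rceil$.
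\end{proof}

\subsection{Cobounded rays}
Proposition~\ref{prop:stable} only sees the ergodic measures that occur in $\lambda$. To reach the others, we pass to a property of the support.

\begin{proposition}\label{prop:converse}
If the ray $(X_t)$ is cobounded, then $\lambda$ has bounded twisting.
\end{proposition}

\begin{proof}
Suppose that the ray lies in $\T_\delta(S)$. By \eqref{eq:limit} and \eqref{eq:thick}, the length of $e^s\lambda$ on $X_s$ is at most $C$. So Lemma~\ref{lem:length} gives, with $K_1=4+2C/\delta^2$,
\begin{equation}\label{eq:late}
e^s\,i(\alpha,\lambda)\ge\delta/2\quad\Longrightarrow\quad d_\alpha(X_s,\lambda)\le K_1 .
\end{equation}

The sets $\{\zeta\in\ML:\ell_\zeta(X_0)=1,\ \ell_\zeta(X_t)=e^t\}$ are non-empty, compact and decreasing in $t$. Let $\zeta$ belong to all of them. By \eqref{eq:limit}, $i(\lambda,\zeta)=1$. Put $j=\lceil2/\delta\rceil$ and $K_2=4j+2/\delta$. We claim that if a lifted leaf $l$ of $\zeta$ crosses a lift $A$ of $\alpha$, then
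\begin{equation}\label{eq:early}
|\tw_{X_s}(l)|\ge K_2\quad\Longrightarrow\quad e^s\,i(\alpha,\lambda)\ge\delta/2 .
\end{equation}

To prove this, let $\ell=\ell_\alpha(X_s)\ge\delta$, let $a$ be the deck transformation that translates $A$ by $\ell$, and let $o=l\cap A$. The projection of $l$ to $A$ has length at least $4j\ell+2$. By \eqref{eq:trig}, the point $y\in l$ that projects to $a^{2j}o$ is within distance $1$ of $a^{2j}o$. Also $d(o,y)\ge2j\ell$. For $t>s$, let $F$ be a lift of an $e^{t-s}$-Lipschitz map $X_s\to X_t$. It multiplies distances along $l$ by $e^{t-s}$. So in the universal cover of $X_t$, the point $z=F(o)$ satisfies
\[
d(z,a^jz)\le e^{t-s}j\ell,\qquad d(z,a^{2j}z)\ge e^{t-s}(2j\ell-1).
\]
For a hyperbolic isometry $b$ of $\HH^2$ with translation length $\tau$, the ratio of $\sinh(d(z,b^2z)/2)$ to $\sinh(d(z,bz)/2)$ is $2\cosh(\tau/2)$. This implies $\tau\ge d(z,b^2z)-d(z,bz)-2\log2$. Taking $b=a^j$, we find
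\[
j\,\ell_\alpha(X_t)\ge e^{t-s}(j\ell-1)-2\log2 .
\]
Divide by $je^{t-s}$ and let $t\to\infty$. We get $e^s\,i(\alpha,\lambda)\ge\ell-1/j\ge\delta/2$, which proves \eqref{eq:early}.

Now let $\alpha$ be any curve. If $i(\alpha,\lambda)\ge\delta/2$, then $d_\alpha(X_0,\lambda)\le K_1$ by \eqref{eq:late}. Otherwise define $s_0>0$ by $e^{s_0}i(\alpha,\lambda)=\delta/2$. Suppose that $\alpha$ crosses $\zeta$, and take $l$ as above. By \eqref{eq:early} and continuity, $|\tw_{X_s}(l)|\le K_2$ for $0\le s\le s_0$. Hence
\[
d_\alpha(X_0,\lambda)\le d_\alpha(X_0,l)+d_\alpha(l,X_{s_0})+d_\alpha(X_{s_0},\lambda)\le2(K_2+2)+K_1 .
\]
The remaining curves satisfy $i(\alpha,\lambda)+i(\alpha,\zeta)<\delta/2$. Since $\lambda$ is filling and crosses $\zeta$, the function $i(\cdot,\lambda)+i(\cdot,\zeta)$ is positive on the compact set $\ML_1$. So these curves have bounded length on $O$, and there are only finitely many of them.
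\end{proof}

\begin{proposition}\label{prop:half}
Suppose that a filling lamination has bounded twisting and that its support carries $d\ge2$ ergodic measures. Then $2d\le\xi$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the sum of the $d$ ergodic measures, so that $\lambda$ has type $(d,d)$. Let $\nu$ be a tame lamination on $S$. It is uniquely ergodic, so it crosses $\lambda$. By \eqref{eq:eventual} it has bounded twisting, so $\sup_\alpha d_\alpha(\nu,\lambda)<\infty$. By Lemma~\ref{lem:short}, the ray $X_t=X_\nu(e^t\lambda)$ is cobounded. By Theorem~\ref{thm:stretch}, its limit is a multiple of $\lambda$.

Proposition~\ref{prop:stable} now applies to every accumulation point of the Teichm\"uller ray $R_t$ in the Deligne--Mumford compactification. In particular $2d-1\le\xi$. Suppose that equality holds. Then every accumulation point has exactly $d-1$ nodes. Let $\ell_1(t)\le\ell_2(t)\le\cdots$ be the hyperbolic lengths of the curves on $R_t$. It follows that
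\[
\lim_{t\to\infty}\ell_{d-1}(t)=0,\qquad\liminf_{t\to\infty}\ell_d(t)>0 .
\]
Lengths vary continuously with $t$, so the set of the $d-1$ shortest curves is eventually constant. As $d\ge2$, some fixed curve $\alpha$ has hyperbolic length tending to zero on $R_t$. Since $q_t$ has area one, the $q_t$-length of $\alpha$ tends to zero as well. But this length is at least a fixed positive multiple of $e^t\,i(\alpha,\lambda)$, which tends to infinity. This contradiction shows that $2d\le\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and Corollary~\ref{cor:C}]
Theorem~\ref{thm:A}(2) follows from Propositions~\ref{prop:converse} and~\ref{prop:half}. In Corollary~\ref{cor:C}, the bound is Proposition~\ref{prop:half}. The examples are given by Corollary~\ref{cor:pair} for $d\ge2$, and by a tame lamination on $S$ for $d=1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:pA}]
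Let the surface be $Z=S_{g,p}$. If $g=0$, let $\Sigma=Z$, viewed as a sphere with $N=p$ marked points. If $g\ge1$, let $\Sigma$ be a sphere with $N=2g+2+\lfloor p/2\rfloor$ marked points. In this case $Z$ is the double cover of $\Sigma$ branched over $2g+2$ of these points, punctured at the preimages of the others and, if $p$ is odd, at one branch point. In both cases $N\ge4$.

Arrange the marked points along a line. For $1\le a\le N-2$, let $c_a$ be the round curve surrounding the $a$-th and $(a+1)$-st points. The curves with odd index and those with even index form two multicurves $A$ and $B$ that together fill $\Sigma$. The Perron--Frobenius eigenvalue $s$ of the matrix $(i(c_a,c_b))$ lies in $[2,4]$. Thurston's construction \cite[Section 6]{Thu88} gives a flat structure $q_\Sigma$ that decomposes into horizontal cylinders with cores $A$, and also into vertical cylinders with cores $B$, all of modulus $1/s$. The map $T_AT_B^{-1}$ is an affine pseudo-Anosov map. With suitable sign conventions, its derivative is
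\[
\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s&1\end{pmatrix}=\begin{pmatrix}1+s^2&s\\s&1\end{pmatrix}.
\]
This matrix is symmetric, so its eigendirections are perpendicular. Its larger eigenvalue $\theta$ is at most $18$.

Let $q$ be the pull-back of $q_\Sigma$ to $Z$. A power of $T_AT_B^{-1}$ lifts to a pseudo-Anosov map of $Z$, whose laminations $L^\pm$ correspond to the two eigendirections. Let $\Gamma$ consist of the components of the preimage of $A\cup B$. It fills $Z$, since it contains the cores of all horizontal and vertical cylinders of $q$. Any two of its curves intersect at most four times, so $\diam\pi_\alpha(\Gamma)\le5$ for all $\alpha$.

Consider the Teichm\"uller geodesic through $q$ with foliations $L^\pm$. At the times in $(\log\theta)\mathbb Z$, the flat surface covers an isometric copy of $q_\Sigma$ with degree at most two. So in each of two perpendicular directions it decomposes into cylinders of modulus at least $1/8$. Any flat cylinder crosses one of these. When two cylinders cross, the circumference of each is at least the height of the other, so the product of their moduli is at most one. Hence all flat cylinders have modulus at most $8$ at these times, and at most $8\theta\le144$ at all times.

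Fix a curve $\alpha$, and let $M\le8$ be the modulus of its maximal flat cylinder in $q$. If there is no such cylinder, put $M=0$ and use the flat geodesic representative in its place. Consider two non-singular straight lines in different directions that cross the annular cover of $\alpha$. If they meet the cylinder at angles $\omega$ and $\omega'$, then they intersect at most
\[
M|\cot\omega|+M|\cot\omega'|+1
\]
times in it. They intersect at most once on each side of it (compare \cite[Section 4]{Raf07} and \cite[Section 5]{CRS08}). Indeed, two consecutive intersection points on one side would give an essential simple loop with total turning zero. By the Gauss--Bonnet theorem, the annulus between this loop and the cylinder would have no singularities, and all its angles along the cylinder would equal $\pi$. This contradicts maximality.

It remains to bound $M|\cot\omega|$, when $M>0$, for $L^+$, for $L^-$, and for one curve of $\Gamma$ that crosses $\alpha$. If $L^+$ meets the cylinder at angle $\omega$, then the terms for $L^+$ and $L^-$ add up to
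\[
M|\cot\omega|+M|\tan\omega|=\frac{M}{|\sin\omega\cos\omega|}.
\]
This is twice the largest modulus of the cylinder along the Teichm\"uller geodesic, so it is at most $288$. One of the horizontal and vertical directions of $q$ makes an angle at least $\pi/4$ with the cylinder. A curve of $\Gamma$ in that direction crosses $\alpha$, and its term is at most $8$. So $\diam\pi_\alpha(\Gamma\cup L^+\cup L^-)$ is bounded by a universal constant.
\end{proof}

\end{document}
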